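\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\VV}{\mathbf{V}}
\newcommand{\Grp}{\mathbf{Grp}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}

\title{Inner automorphisms and Higman's embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inner automorphisms, and with them HNN-extensions, can be defined in any variety of algebras. We use them to carry Higman's embedding theorem from groups to other varieties. Suppose that automorphisms can be made inner by enlarging the algebra, and that the variety has a weak form of division (a Mal'tsev term and a constant suffice). Then every recursively presented algebra has a pushout-stable embedding into a finitely presented one if and only if the squares of the finitely generated free algebras do. This yields the known embedding theorems for semigroups, inverse semigroups, rings and lattice-ordered groups, and new ones for semirings, rings with involution, differential rings and normal-valued lattice-ordered groups. The same method gives a finitely presented quandle containing all recursively presented quandles. We also show that the embedding theorem can fail without the condition on inner automorphisms or the condition on squares.
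\end{abstract}

\section{Introduction}

An isomorphism between two subgroups of a group becomes conjugation by an element once the group is enlarged to an HNN-extension~\cite{hnn}. The most celebrated application of this fact is Higman's theorem~\cite{higman}: a finitely generated group embeds into a finitely presented group if and only if it is recursively presented.

The same statement can be considered in any variety of algebras, and it is often false. It was proved for semigroups by Murskii~\cite{murskii}, for associative rings and for inverse semigroups by Belyaev~\cite{belyaev:rings,belyaev:inverse}, for lattice-ordered groups by Glass~\cite{glass:higman}, and for Burnside varieties of large odd exponent by Olshanskii~\cite{olshanskii}; see~\cite{ks} for a survey of the earlier work. Each of these proofs is tailored to its variety, and we are not aware of a general criterion in the literature.

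A language for such a criterion is available. Bergman~\cite{bergman} characterized conjugations as the automorphisms of a group that extend functorially along all homomorphisms out of it. Taking this as a definition gives every object of every category a group of inner automorphisms, its \emph{isotropy group}~\cite{fhs,hps}. Hofstra and Karvonen~\cite{hk} treat these automorphisms as $2$-cells and construct HNN-extensions, as coinserters, in any finitely cocomplete category whose isotropy is representable. This raises the question of whether abstract HNN-extensions can do the work that they do in group theory.

In this paper we show that they can. The following special case of our results is easy to state. Let $\VV$ be a pointed Mal'tsev variety, for instance a semi-abelian one, given by finitely many operations and identities.
\begin{quote}\itshape
Suppose that any two automorphisms of an algebra become inner in some common extension, and that $F\times F$ is finitely presented for every finitely generated free algebra $F$. Then a single finitely presented algebra of $\VV$ contains every recursively presented algebra of $\VV$.
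\end{quote}
Neither hypothesis mentions computation, normal forms or amalgamation. Our main result, Theorem~\ref{thm:main}, needs no zero object, replaces the Mal'tsev term by a condition that also holds for monoids and semirings, and weakens the hypothesis on $F\times F$ to a necessary and sufficient one. The embeddings it produces are stable under pushout, and so have the congruence extension property. For groups, Higman embeddings with this property were constructed by Wagner~\cite{wagner}.

In examples the hypotheses take a few lines to check. In Corollary~\ref{cor:examples} we recover the theorems of Murskii, Belyaev and Glass, and obtain embedding theorems that appear to be new for semirings, for rings with an involution, derivations or automorphisms, for normal-valued lattice-ordered groups and for crossed modules. Theorem~\ref{thm:quandles} treats racks and quandles. On the way we prove general forms of the HNN embedding theorem (Theorem~\ref{thm:hnn}), of the unsolvability of the word problem (Corollary~\ref{cor:wordproblem}) and of the embedding of countable groups into two-generator groups (Theorem~\ref{thm:countable}). We end with examples that show the limits of these results.

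The proof has two halves. The first, Theorem~\ref{thm:symmetries}, shows that a finitely presented algebra can enforce any recursively enumerable list of conditions saying how automorphisms move finitely many given elements. It is modelled on Higman's benign subgroups. Its inputs are Higman's theorem for groups, which we use and do not reprove, and the Rips construction in the form due to Haglund and Wise. The second half turns an arbitrary presentation into such a list. The values of different terms $u$ need not be related by automorphisms, but the pairs $(y,u)$ with $y$ a free variable can be. This passage to the square $F\times F$ plays the part of Higman's ``rope trick''.

\section{Background}

\subsection{Varieties and presentations}

Throughout, $\VV$ is a single-sorted variety with a finite signature and a recursively enumerable (r.e.) set of identities. Algebras, presentations and coproducts are taken in $\VV$, and $F(X)$ is the free algebra on $X$. An \emph{extension} of $B$ is an algebra containing $B$ as a subalgebra. The variety is \emph{pointed} if its initial algebra has exactly one element. For a group $G$, a \emph{$G$-algebra} is an algebra with a left action of $G$ by automorphisms.

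An algebra is \emph{recursively presented} if it has a finite or $\mathbb N$-indexed set of generators and an r.e.\ set of defining relations. Every finitely generated subalgebra of a finitely presented algebra is of this kind.

\begin{definition}
A morphism $i\colon A\to U$ is a \emph{stable embedding} if all its pushouts are injective. Equivalently, for every $f\colon A\to D$ there are an extension $C$ of $D$ and a morphism $k\colon U\to C$ with $ki=f$.
\end{definition}

Stable embeddings are injective and closed under composition. They have the congruence extension property: if $f$ is the quotient map of a congruence $\theta$ on $A$, then the kernel of $k$ restricts to $\theta$.

\subsection{Isotropy and HNN-extensions}

The isotropy group $\ZZ(R)$ of an algebra $R$ is the automorphism group of the forgetful functor $R/\VV\to\VV$. An element $\tau\in\ZZ(R)$ thus assigns to each $e\colon R\to C$ an automorphism $\tau_e$ of $C$, in such a way that
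\begin{equation}\label{eq:nat}
h\,\tau_e=\tau_{he}\,h\qquad\text{for every }h\colon C\to C'.
\end{equation}
Setting $(\ZZ(e)\tau)_h=\tau_{he}$ makes $\ZZ$ a functor $\VV\to\Grp$. An automorphism of $C$ is \emph{inner} if it is $\sigma_{\id}$ for some $\sigma\in\ZZ(C)$. We use the following result.

\begin{theorem}[{\cite[Section 3]{hk}}]\label{thm:finitary}
The functor $\ZZ$ preserves filtered colimits. In particular, an algebra representing its underlying set-valued functor is finitely presented.
\end{theorem}

Fix $\tau\in\ZZ(R)$. The \emph{HNN-extension} of $B$ along a family of parallel pairs $f_i,g_i\colon A_i\to B$, $i\in I$, is the quotient of $B+\coprod_I R$ by the relations
\[\tau_{e_i}(f_i a)=g_i a\qquad(i\in I,\ a\in A_i),\]
where $e_i$ is the inclusion of the $i$th copy of $R$. By~\eqref{eq:nat}, a morphism from it to $C$ consists of morphisms $j\colon B\to C$ and $e_i\colon R\to C$ with $\tau_{e_i}jf_i=jg_i$. When there is one pair and $(R,\tau)$ represents $\ZZ$, this is the coinserter built in~\cite[Section 3]{hk}.

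\subsection{Embedding theorems for groups}

We write $\Phi_2$ for the free group on $a,b$, and recall that the elements $b^nab^{-n}$ freely generate a subgroup. The \emph{right-angled Artin group} of a graph on $\{1,\dots,m\}$ has generators $v_1,\dots,v_m$ and a relation $v_iv_j=v_jv_i$ for each edge $\{i,j\}$.

\begin{theorem}\label{thm:groups}
\begin{enumerate}[label=(\roman*)]
\item \textup{(Higman~\cite{higman})} Every finitely generated recursively presented group embeds into a finitely presented group.
\item \textup{(Bridson~\cite{bridson})} Every finitely presented group embeds into a finitely presented group with no proper subgroup of finite index.
\item \textup{(Haglund and Wise~\cite[Section 10]{hw}, refining Rips~\cite{rips})} For every finitely presented group $\Lambda$ there is a surjection $G\to\Lambda$ with finitely generated kernel, such that a subgroup of finite index in $G$ embeds into a right-angled Artin group.
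\end{enumerate}
\end{theorem}

\section{Varieties with enough inner automorphisms}

In this section we introduce our main hypothesis and develop its first consequences.

\begin{definition}\label{def:enough}
The variety $\VV$ has \emph{enough inner automorphisms} if there are a finitely presented algebra $R$ and $\tau\in\ZZ(R)$ with the following property. For every algebra $B$ and every family $(\alpha_i)$ of automorphisms of $B$, there are an extension $C$ of $B$ and morphisms $e_i\colon R\to C$ such that $\tau_{e_i}$ restricts to $\alpha_i$ on $B$.
\end{definition}

Equivalently, $B$ embeds into its HNN-extension along the pairs $(\id,\alpha_i)$. That extension is the directed colimit of the ones for finite subfamilies, so it suffices to consider finite families. Whenever $\VV$ has enough inner automorphisms, we fix such a pair $(R,\tau)$.

\begin{example}\label{ex:enough}
Let $\Phi$ be the free group on the index set, acting on $B$ through the $\alpha_i$. In the first four items, $R$ is generated by an invertible element $t$ and its inverse, subject to the relations indicated, and $\tau$ is conjugation by $t$.
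\begin{itemize}
\item For groups, monoids and inverse monoids, take $C=B\rtimes\Phi$.

\item Crossed modules of groups are equivalent to groups with endomorphisms $\sigma_0,\sigma_1$ satisfying $\sigma_i\sigma_j=\sigma_j$ and $[\ker\sigma_0,\ker\sigma_1]=1$. Impose $\sigma_it=t$ in $R$, and take $C=B\rtimes\Phi$ with $\sigma_i(xg)=\sigma_i(x)g$.

\item For lattice-ordered groups, give $\Phi$ a total order invariant on both sides, and order $B\rtimes\Phi$ lexicographically, comparing the components in $\Phi$ first. The normal-valued variety is defined by $xy\le y^2x^2$ for $x,y\ge1$; see~\cite{glass:book}. It is closed under this construction, because $gh<h^2g^2$ in $\Phi$ when $g,h\ge1$ are not both $1$.

\item For rings, algebras over a finitely generated commutative ring, semirings and additively idempotent semirings, take the skew group (semi)ring $\bigoplus_{g\in\Phi}Bg$. Here multiplication is associative and unital, and need not be commutative. The same works for rings with an involution, or with finitely many derivations $\partial$ or automorphisms $\sigma$. In $R$ we impose $t^*=t^{-1}$, $\partial t=0$ or $\sigma t=t$, and in $C$ we put $(xg)^*=g^{-1}x^*$, $\partial(xg)=\partial(x)g$ or $\sigma(xg)=\sigma(x)g$.

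\item A rack has an operation $\triangleright$ such that each $x\triangleright-$ is an automorphism, whose inverse is given by a second operation. It is a quandle if $x\triangleright x=x$. In either variety let $R=F(t)$ and $\tau_e=e(t)\triangleright-$; the resulting HNN-extensions of quandles are those of Szymik~\cite{szymik}. The group $\Aut(B)$ acts on $C=B\sqcup\Aut(B)$, by conjugation on the second summand. The map $\partial\colon C\to\Aut(B)$ which sends $x\in B$ to $x\triangleright-$ and is the identity on $\Aut(B)$ is equivariant. Hence $x\triangleright y=\partial(x)y$ makes $C$ a rack extending $B$, and a quandle if $B$ is one. We take $e_i(t)=\alpha_i$.
\end{itemize}
\end{example}

We will repeatedly enlarge an algebra so that a larger group acts on it. The next lemma, a variation on the wreath product, does this in any variety.

\begin{lemma}\label{lem:extend}
Let $E$ be a $G$-algebra.
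\begin{enumerate}[label=(\roman*)]
\item If $G\le G'$, then $E$ embeds $G$-equivariantly into a $G'$-algebra.
\item If $H$ is a common subgroup of $G$ and $K$ which fixes $\xi\in E$, then $E$ embeds $G$-equivariantly into a $(G*_HK)$-algebra in which $K$ fixes $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be an infinite cardinal exceeding the sizes of all the groups involved. Each of them has just one free action on a set of size $\kappa$, up to isomorphism. Hence a free action of a subgroup on such a set extends to the whole group.

Let $G$ act on $S=G\times\kappa$ by left multiplication, and on the algebra $E^S$ by $(g\varphi)(s)=\varphi(g^{-1}s)$. The formula $\hat x(g,\lambda)=g^{-1}x$ defines an equivariant embedding $x\mapsto\hat x$ of $E$ into $E^S$. For (i), extend the action on $S$ to $G'$. For (ii), note that each nonempty fibre of $\hat\xi\colon S\to E$ is a free $H$-set of size $\kappa$. Extend the action on each fibre to $K$. Then $G*_HK$ acts on $S$, and $K$ fixes $\hat\xi$.
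\end{proof}

In many varieties, Definition~\ref{def:enough} can be stated without reference to $R$.

\begin{proposition}\label{prop:two}
Suppose that $\VV$ is pointed or that $\ZZ$ is representable. Then $\VV$ has enough inner automorphisms if and only if any two automorphisms of an algebra extend to inner automorphisms of a common extension.
\end{proposition}

\begin{proof}
The condition is clearly necessary. Assume it, and let $(\alpha_n)_{n\in\mathbb N}$ be automorphisms of $B$. By Lemma~\ref{lem:extend}(i), $B$ lies in a $\Phi_2$-algebra in which $b^nab^{-n}$ extends $\alpha_n$. In a further extension $C$, the automorphisms $a$ and $b$ extend to inner automorphisms $\alpha$ and $\beta$. By Theorem~\ref{thm:finitary}, $\alpha=\tau_e$ for some finitely presented $R$, some $\tau\in\ZZ(R)$ and some $e\colon R\to C$. By~\eqref{eq:nat}, $\tau_{\beta^ne}=\beta^n\alpha\beta^{-n}$, and this extends $\alpha_n$. So each sequence of automorphisms is made inner by some pair $(R,\tau)$.

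If $\ZZ$ is representable, the representing pair serves for every sequence. If $\VV$ is pointed, suppose that each pair $(R,\tau)$ fails for some algebra $B_{R,\tau}$ and some finite family, which we pad with identities to a sequence. There is only a set of pairs up to isomorphism. The product of the $B_{R,\tau}$, with the componentwise automorphisms, contains each factor equivariantly. So every pair fails for the product, a contradiction.
\end{proof}

Call $f,g\colon A\to B$ \emph{interchangeable} if $g=rf$ and $f=sg$ for some endomorphisms $r,s$ of $B$. Any two parallel split monomorphisms are interchangeable. We also apply the term to tuples of elements, viewed as morphisms out of a free algebra.

An $N$-tuple in a power $D^S$ is a function $S\to D^N$, and we call it \emph{full} if this function is surjective. Any two full $N$-tuples are interchangeable, because each is obtained from the other by precomposition with a map $S\to S$.

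\begin{lemma}\label{lem:interchange}
Let $f_i,g_i\colon A_i\to B$ be interchangeable for each $i\in I$, and let $\Phi$ be the free group on $(t_i)_{i\in I}$. Then $B$ embeds into a $\Phi$-algebra in which $t_if_i=g_i$ for all $i$.
\end{lemma}

\begin{proof}
Write $g_i=r_if_i$ and $f_i=s_ig_i$. For a reduced word $w\in\Phi$, let $\rho_w$ be the endomorphism of $B$ obtained by replacing each $t_i$ with $r_i$ and each $t_i^{-1}$ with $s_i$. Then $\rho_{wt_i}f_i=\rho_wg_i$. Indeed, if $wt_i$ is reduced this reads $\rho_wr_if_i=\rho_wg_i$, and if $w=w't_i^{-1}$ it reads $\rho_{w'}f_i=\rho_{w'}s_ig_i$. Now let $\Phi$ act on $B^\Phi$ by $(t\varphi)(w)=\varphi(wt)$, and send $x\in B$ to $(\rho_wx)_w$. This morphism is injective since $\rho_1=\id$, and the identity just proved gives $t_if_i=g_i$.
\end{proof}

\begin{theorem}\label{thm:hnn}
If $\VV$ has enough inner automorphisms, then every algebra embeds into its HNN-extension along any family of interchangeable pairs.
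\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:interchange}, and then Definition~\ref{def:enough} to the automorphisms $t_i$. The resulting embedding factors through the HNN-extension.
\end{proof}

Definition~\ref{def:enough} does not promise that relations among the $\alpha_i$ survive in $C$. We now show that commutation relations can be kept, in a form expressed by finitely many equations.

\begin{theorem}\label{thm:raag}
Suppose that $\VV$ has enough inner automorphisms, and let $\Gamma$ be a right-angled Artin group with generators $v_1,\dots,v_m$. Then every $\Gamma$-algebra $E$ has an extension $C$ with morphisms $e_1,\dots,e_m\colon R\to C$ such that
\begin{enumerate}[label=(\roman*)]
\item $\tau_{e_i}$ restricts to $v_i$ on $E$;
\item $\tau_{e_j}e_i=e_i$ for every edge $\{i,j\}$ with $i<j$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $\Gamma'$ be the right-angled Artin group on $v_2,\dots,v_m$, and let $L\le\Gamma'$ be generated by the neighbours of $v_1$. For $g\in\Gamma'$, the automorphism $gv_1g^{-1}$ of $E$ depends only on the coset $gL$. Let $C_1$ be the HNN-extension for this family, that is, the quotient of $E+\coprod_{\Gamma'/L}R$ by the relations
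\[\tau_{e_{gL}}(x)=gv_1g^{-1}x\qquad(gL\in\Gamma'/L,\ x\in E).\]
It contains $E$ by hypothesis.

Let $h\in\Gamma'$ act on the coproduct by its given action on $E$ and by $he_{gL}=e_{hgL}$. By~\eqref{eq:nat}, it takes the relation indexed by $(gL,x)$ to the one indexed by $(hgL,hx)$. Thus $C_1$ is a $\Gamma'$-algebra. The induction hypothesis gives an extension $C$ of $C_1$ and morphisms $e_2,\dots,e_m$. Let $e_1$ be $e_L$ followed by the inclusion into $C$. Then (i) holds, using~\eqref{eq:nat} for $i=1$. If $j$ is adjacent to $1$, then $v_j\in L$ and $\tau_{e_j}$ acts as $v_j$ on $C_1$, so $\tau_{e_j}e_1=e_1$. The remaining cases of (ii) hold by induction.
\end{proof}

\section{Embeddings into finitely presented algebras}

We first replace r.e.\ stabilizers by finitely generated ones. In the next two results, $\Phi$ is a free group with a finite or $\mathbb N$-indexed basis.

\begin{lemma}\label{lem:stabilizers}
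Let $H_1,\dots,H_n\le\Phi$ be generated by r.e.\ sets of words. Then there are a right-angled Artin group $\Gamma$, a homomorphism $\iota\colon\Phi\to\Gamma$ and finitely generated subgroups $L_j\le\Gamma$ containing $\iota(H_j)$, with the following property. If $E$ is a $\Phi$-algebra and $H_j$ fixes $\xi_j\in E$ for each $j$, then $E$ embeds, equivariantly along $\iota$, into a $\Gamma$-algebra in which $L_j$ fixes $\xi_j$ for each $j$.
\end{lemma}

\begin{proof}
Embed $\Phi$ into $\Lambda_0=\Phi_2$ by sending the $l$th basis element to $b^lab^{-l}$. Let $K_j$ be another copy of $\Phi_2$, and let $\Lambda_j=\Lambda_{j-1}*_{H_j}K_j$ be obtained by identifying $H_j\le\Lambda_0$ with its copy in $K_j$. The group $\Lambda_n$ is finitely generated and recursively presented. By Theorem~\ref{thm:groups}(i) and (ii), it lies in a finitely presented group $\Lambda$ with no proper subgroup of finite index.

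Choose $G\to\Lambda$ as in Theorem~\ref{thm:groups}(iii). Its restriction to a subgroup of finite index is still surjective and still has finitely generated kernel. So we may assume that $G$ lies in a right-angled Artin group $\Gamma$. As $\Phi$ is free, its inclusion into $\Lambda$ lifts to $\iota\colon\Phi\to G$. Let $L_j$ be the preimage of $K_j$ in $G$. It contains $\iota(H_j)$, and it is finitely generated because $K_j$ and the kernel are.

Given $E$, use Lemma~\ref{lem:extend}(i) to enlarge it to a $\Lambda_0$-algebra. Use Lemma~\ref{lem:extend}(ii) $n$ times to reach a $\Lambda_n$-algebra in which each $K_j$ fixes $\xi_j$. Enlarge this to a $\Lambda$-algebra, regard the result as a $G$-algebra, and enlarge it once more to a $\Gamma$-algebra. Each embedding is equivariant, so $L_j$ fixes $\xi_j$.
\end{proof}

A \emph{system of symmetries} on an algebra $P$ is an r.e.\ set $\Sigma$ of formal equations $g\cdot p=g'\cdot q$, where $g,g'\in\Phi$ and $p,q$ belong to a fixed \emph{finite} subset $X\subseteq P$. A \emph{model} of $\Sigma$ is a $\Phi$-algebra $E$ with a morphism $\pi\colon P\to E$ such that $g\pi(p)=g'\pi(q)$ for each of these equations.

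\begin{theorem}\label{thm:symmetries}
Suppose that $\VV$ has enough inner automorphisms and that $P$ has a stable embedding into a finitely presented algebra. Then every system of symmetries $\Sigma$ on $P$ has a model $(U,\pi_0)$ such that
\begin{enumerate}[label=(\roman*)]
\item $U$ is finitely presented as an algebra of $\VV$;
\item for every model $(E,\pi)$ there are an extension $C$ of $E$ and a morphism $k\colon U\to C$ with $k(g\pi_0(p))=g\pi(p)$ for all $g\in\Phi$ and $p\in P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $P\to P'$ be a stable embedding with $P'$ finitely presented. Given a model $(E,\pi)$, glue a copy of $P'$ to $E$ along $g\pi$ for each $g\in\Phi$. The result is a directed colimit of finitely iterated pushouts of $P\to P'$, so it contains $E$. The action of $\Phi$ extends to it by permuting the copies, and the copy indexed by $1$ extends $\pi$ to $P'$. Hence it suffices to prove the theorem for $P'$, and we assume that $P$ is finitely presented.

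Write the equations in the form $g\cdot p=q$, and regard them as the edges of a graph on $X$. Choose a spanning tree in each component, with roots $\xi_1,\dots,\xi_n$, and let $\Sigma_0$ be the finite set of tree edges. For $p$ in the $j$th component, the path from the root gives $w_p\in\Phi$ such that $\Sigma_0$ implies $w_p\cdot\xi_j=p$. In the presence of $\Sigma_0$, an equation $g\cdot p=q$ in that component says that $w_q^{-1}gw_p$ fixes $\xi_j$. These words form an r.e.\ set; let $H_j$ be the subgroup they generate. Then $(E,\pi)$ is a model exactly when it satisfies $\Sigma_0$ and each $H_j$ fixes $\pi(\xi_j)$. Take $\Gamma$, $\iota$ and $L_j$ from Lemma~\ref{lem:stabilizers}, and let $v_1,\dots,v_m$ be the generators of $\Gamma$.

On any algebra equipped with morphisms $e_1,\dots,e_m$ from $R$, let words in the $v_i^{\pm1}$ act by $v_i\mapsto\tau_{e_i}$. By~\eqref{eq:nat}, morphisms compatible with the $e_i$ preserve this action. Define $U$ as the quotient of $P+R+\dots+R$, with $m$ copies of $R$, by the following relations:
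\begin{enumerate}[label=(\alph*)]
\item $\tau_{e_j}(e_ir)=e_ir$, for each edge $\{i,j\}$ with $i<j$ and each $r$ in a finite generating set of $R$;
\item $w\xi_j=\xi_j$, for $w$ in a finite set of words representing generators of $L_j$;
\item $wp=q$, for each equation $g\cdot p=q$ in $\Sigma_0$, where $w$ is a chosen word representing $\iota(g)$.
\end{enumerate}
This algebra is finitely presented. By (a) and~\eqref{eq:nat}, $\tau_{e_j}\tau_{e_i}=\tau_{e_i}\tau_{e_j}$ on $U$ for each edge. So $\Gamma$ acts on $U$, and $\Phi$ acts through $\iota$. By (b), the subgroup $L_j\supseteq\iota(H_j)$ fixes $\xi_j$, and by (c), $\Sigma_0$ holds. Thus $U$ is a model, with $\pi_0$ the canonical map.

Let $(E,\pi)$ be any model. Embed $E$ into a $\Gamma$-algebra $E'$ by Lemma~\ref{lem:stabilizers}, and apply Theorem~\ref{thm:raag} to $E'$ to obtain $C$ and $e_1,\dots,e_m$. The relations (a) hold in $C$. Each word acts on $E'$ as its image in $\Gamma$ does, so (b) and (c) hold too. Therefore $\pi$ and the $e_i$ define $k\colon U\to C$. It preserves the action of words, which gives (ii).
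\end{proof}

This already generalizes the Novikov--Boone theorem, and its analogue for quandles due to Belk and McGrail~\cite{belk}.

\begin{corollary}\label{cor:wordproblem}
Every nontrivial variety with enough inner automorphisms contains a finitely presented algebra with unsolvable word problem.
\end{corollary}

\begin{proof}
Let $W\subseteq\mathbb N$ be r.e.\ and not recursive. Apply Theorem~\ref{thm:symmetries} with $\Phi=\Phi_2$, $P=F(x)$ and the equations $b^nab^{-n}\cdot x=x$ for $n\in W$. One model is the free algebra on the set of cosets of $\langle b^nab^{-n}:n\in W\rangle$, and there the equation fails for each $n\notin W$. So it holds in $U$ exactly when $n\in W$. As $U$ is finitely generated, a term for $b^nab^{-n}\pi_0(x)$ can be computed from $n$.
\end{proof}

To convert presentations into systems of symmetries, we need a way of changing one coordinate of a pair while keeping the other.

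\begin{definition}
The variety $\VV$ has \emph{division} if there are a closed term $o$, a binary term $*$, a term $d(x,z)$ in which $z$ is a tuple of variables, and a tuple $c$ of closed terms, such that
\begin{enumerate}[label=(\roman*)]
\item the identities $o*x=x=x*o$ and $d(x,c)=x$ hold;
\item every algebra embeds into a \emph{divisible} one, meaning one in which $d(x,z)=y$ has a solution $z$ for all elements $x,y$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:division}
\begin{itemize}
\item Suppose that $\VV$ has a constant $o$ and a Mal'tsev term, that is, a term with $p(x,y,y)=x=p(y,y,x)$. Take $x*y=p(x,o,y)$, $d=p$ and $c=(o,o)$. Every algebra is divisible. This covers all varieties of groups with additional operations.
\item For semirings, take $o=0$, $x*y=x+y$, $d(x,z)=xz_1+z_2$ and $c=(1,0)$. Again every algebra is divisible.
\item For monoids and inverse monoids, take $o=1$, $x*y=xy$, $d(x,z)=z_1xz_2$ and $c=(1,1)$. Divisibility means having no proper ideals. The Bruck--Reilly extension of $M$ along its trivial endomorphism has this property, contains $M$ as a submonoid, and is inverse if $M$ is~\cite[Section 5.6]{howie}.
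\end{itemize}
\end{example}

\begin{theorem}\label{thm:countable}
Suppose that $\VV$ has division and enough inner automorphisms. Then there is a finitely presented algebra $Q$ such that every countable algebra $A$ has a stable embedding into a quotient $A'$ of $Q$. If $A$ is recursively presented, $A'$ can be taken recursively presented.
\end{theorem}

\begin{proof}
Let $Q=R+R+F(q,z,z')$, where $q$ is a variable and $z,z'$ are tuples of the same length as $c$. Let $a,b\in\Phi_2$ act on $Q$ as $\tau_{e_1},\tau_{e_2}$. Put $t_n=b^nab^{-n}$ and
\[X_n=d(t_{2n}q,z)*d(t_{2n+1}q,z').\]
A term for $X_n$ can be computed from $n$. Present $A$ on generators $x_0,x_1,\dots$, and let $A'$ be the quotient of $Q$ by the relations of $A$ with $X_n$ in place of $x_n$. We show that the morphism $A\to A'$ given by $x_n\mapsto X_n$ is a stable embedding.

Let $A\to D$ send $x_n$ to $a_n$. We may assume that $D$ is divisible. Identify elements of $D$ with constant functions, let $y\in D^D$ be the identity function, and choose pointwise a tuple $\zeta$ in $D^D$ with $d(y,\zeta)=o$. The elements $(y,y)$, $(y,a_n)$ and $(a_n,y)$ of $D^D\times D^D=D^{D\sqcup D}$ are full. By Lemmas~\ref{lem:interchange} and~\ref{lem:extend}(i), this algebra lies in a $\Phi_2$-algebra in which
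\[t_{2n}(y,y)=(y,a_n),\qquad t_{2n+1}(y,y)=(a_n,y).\]
Pass to an extension $C$ in which $a,b$ are induced by $\tau_{e_1},\tau_{e_2}$. Define $Q\to C$ by $e_1,e_2$ and
\[q\mapsto(y,y),\qquad z\mapsto(\zeta,c),\qquad z'\mapsto(c,\zeta).\]
It sends $X_n$ to $(o,a_n)*(a_n,o)=(a_n,a_n)$. Hence it factors through $A'$ and extends $A\to D$, where $D$ is embedded diagonally.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Suppose that $\VV$ has division and enough inner automorphisms. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item Every recursively presented algebra has a stable embedding into a finitely presented algebra.
\item For every finitely generated free algebra $F$, the algebra $F\times F$ has a stable embedding into a finitely presented algebra.
\end{enumerate}
In particular, (i) holds if each $F\times F$ is finitely presented. If (i) holds and $\VV$ is pointed, then one finitely presented algebra contains all recursively presented algebras.
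\end{theorem}

\begin{proof}
Equality between pairs of terms in $F\times F$ is r.e., so $F\times F$ is recursively presented. Thus (i) implies (ii). For the last assertion, enumerate all r.e.\ presentations and form the coproduct of the algebras they present. It is recursively presented, and in a pointed variety each summand is a retract of it.

Now assume (ii). By Theorem~\ref{thm:countable}, it suffices to embed an algebra $A$ with finitely many generators $x_1,\dots,x_n$ and an r.e.\ set of relations. Let $T$ be the set of terms in $x_1,\dots,x_n$.

\emph{The system of symmetries.} Let $m$ bound the arities of the operation symbols. Below, $i$ ranges over $\mathbb Z/(m+1)$, $f$ ranges over the symbols of positive arity, and $r$ is the arity of $f$. Let $F$ be free on $x_1,\dots,x_n$, on variables $y_i$, and on tuples of variables $z^{f,i}$ and $z$ of the same length as $c$. Consider the finitely many equations
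\begin{equation}\label{eq:aux}
d\bigl(f(y_{i+1},\dots,y_{i+r}),z^{f,i}\bigr)=y_i,\qquad d(y_0,z)=o.
\end{equation}
In $P=F\times F$, define elements $\xi_i,\eta_{f,i}$ and tuples $\zeta^{f,i}$ by
\[\xi_i=(y_i,o),\qquad \zeta^{f,i}=(z^{f,i},c),\qquad
\eta_{f,i}=d\bigl(f(\xi_{i+1},\dots,\xi_{i+r}),\zeta^{f,i}\bigr).\]
Introduce group generators $g_{i,u}$ for $u\in T$, and $h_{i,u}$ for those $u\in T$ of the form $f(u_1,\dots,u_r)$. Let $\Sigma$ contain the following equations:
\begin{enumerate}[label=(S\arabic*)]
\item $(v,o)=(w,o)$, for each equation $v=w$ in~\eqref{eq:aux};
\item $g_{i,u}\cdot\xi_i=(y_i,u)$, when $u\in T$ is a variable or a constant symbol;
\item for $u=f(u_1,\dots,u_r)\in T$,
\begin{align*}
h_{i,u}\cdot\xi_{i+j}&=g_{i+j,u_j}\cdot\xi_{i+j}\quad(1\le j\le r),\\
h_{i,u}\cdot\zeta^{f,i}&=\zeta^{f,i},\\
h_{i,u}\cdot\eta_{f,i}&=g_{i,u}\cdot\xi_i;
\end{align*}
\item $g_{0,u}\cdot\xi_0=g_{0,u'}\cdot\xi_0$, for each defining relation $u=u'$ of $A$.
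\end{enumerate}
Add to $\Sigma$ the mirror images of these equations, in which the two factors of $P$ are exchanged and a second copy of the group generators is used. Let $\Phi$ be free on both copies. The set $\Sigma$ is r.e.\ and mentions only finitely many elements of $P$, so it is a system of symmetries.

\emph{Every model receives a morphism from $A$.} Let $(E,\pi)$ be a model, and write $[v,w]=\pi(v,w)$. If $v=w$ is one of the equations~\eqref{eq:aux}, then (S1) gives
\begin{equation}\label{eq:shift}
[v,u]=[v,o]*[o,u]=[w,o]*[o,u]=[w,u]\qquad\text{for all }u\in T.
\end{equation}
We claim that $g_{i,u}\pi(\xi_i)=[y_i,u]$ for all $i$ and $u$. For variables and constants this is (S2). For $u=f(u_1,\dots,u_r)$, we use (S3), induction, the identity $d(x,c)=x$ and~\eqref{eq:shift} to get
\begin{equation}\label{eq:step}
\begin{aligned}
h_{i,u}\pi(\eta_{f,i})
&=d\bigl(f([y_{i+1},u_1],\dots,[y_{i+r},u_r]),[z^{f,i},c]\bigr)\\
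&=\bigl[d(f(y_{i+1},\dots,y_{i+r}),z^{f,i}),\,u\bigr]=[y_i,u].
\end{aligned}
\end{equation}
The left side equals $g_{i,u}\pi(\xi_i)$ by (S3), which proves the claim.

Let $u=u'$ be a defining relation of $A$. By the claim and (S4), $[y_0,u]=[y_0,u']$. Applying $d(-,[z,c])$ and using~\eqref{eq:shift} gives $[o,u]=[o,u']$. The mirror equations give $[u,o]=[u',o]$ in the same way. Therefore
\[[u,u]=[u,o]*[o,u]=[u',o]*[o,u']=[u',u'],\]
and $x_l\mapsto[x_l,x_l]$ defines a morphism $A\to E$.

\emph{Every morphism out of $A$ arises in this way.} Let $A\to D$ send $x_l$ to $a_l$, and enlarge $D$ so that it is divisible. Let $S$ be the set of morphisms $s\colon F\to D$ that send each $x_l$ to $a_l$ and satisfy~\eqref{eq:aux}. Define $\pi\colon P\to D^S\times D^S=D^{S\sqcup S}$ by
\[\pi(v,w)=\bigl((s(v))_{s\in S},(s(w))_{s\in S}\bigr),\]
and again write $[v,w]=\pi(v,w)$. Then (S1) holds, and hence so does~\eqref{eq:shift}. For $u\in T$, the element $[u,u]$ is the constant function with value $u(a_1,\dots,a_n)$.

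Each equation in~\eqref{eq:aux} has its own tuple of $z$-variables. So by divisibility, any choice of values for the $y_i$ extends to an element of $S$. It follows that $[y_i,u]$ is full for all $u\in T$. Similarly, any choice of values for $y_{i+1},\dots,y_{i+r}$ and $z^{f,i}$ extends to an element of $S$. Indeed, the indices $i,i+1,\dots,i+r$ are distinct, so we can define $y_i$ by the equation containing $z^{f,i}$, choose the other $y$-variables arbitrarily, and solve for the other tuples. It follows that
\[\bigl([y_{i+1},u_1],\dots,[y_{i+r},u_r],[z^{f,i},c]\bigr)\]
is full for all $u_1,\dots,u_r\in T$, and in particular when each $u_j$ is $o$.

By Lemma~\ref{lem:interchange}, $D^{S\sqcup S}$ lies in a $\Phi$-algebra $E$ in which
\[g_{i,u}[y_i,o]=[y_i,u]\]
for all $u\in T$, in which
\[h_{i,u}[y_{i+j},o]=[y_{i+j},u_j]\quad(1\le j\le r),\qquad h_{i,u}[z^{f,i},c]=[z^{f,i},c]\]
for $u=f(u_1,\dots,u_r)$, and in which the mirror images of these equations hold. This gives (S2) and the first two lines of (S3). The last line follows from the computation~\eqref{eq:step}, and (S4) holds because the $a_l$ satisfy the relations of $A$. The mirror equations hold by symmetry. So $(E,\pi)$ is a model, and its morphism $A\to E$ is the given $A\to D$ followed by the embedding of $D$ as the constant functions.

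\emph{The embedding.} By (ii), Theorem~\ref{thm:symmetries} applies to $\Sigma$ and gives a finitely presented model $U$, and hence a morphism $A\to U$. Given $A\to D$, form the model $E\supseteq D$ above. Theorem~\ref{thm:symmetries}(ii) gives an extension $C$ of $E$ and a morphism $k\colon U\to C$ with $k\pi_0(x_l,x_l)=\pi(x_l,x_l)=a_l$. Thus $A\to U$ is a stable embedding.
\end{proof}

The statement displayed in the introduction follows by combining Theorem~\ref{thm:main} with Proposition~\ref{prop:two} and Example~\ref{ex:division}.

\begin{corollary}\label{cor:examples}
In each of the following varieties, every recursively presented algebra has a stable embedding into a finitely presented algebra:
\begin{enumerate}[label=(\roman*)]
\item groups, monoids, inverse monoids and crossed modules;
\item lattice-ordered groups and normal-valued lattice-ordered groups;
\item rings, algebras over a finitely generated commutative ring, semirings and additively idempotent semirings;
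\item rings with an involution, with finitely many derivations, or with finitely many automorphisms.
\end{enumerate}
In cases (i) and (ii), one finitely presented algebra contains them all.
\end{corollary}

\begin{proof}
By Examples~\ref{ex:enough} and~\ref{ex:division}, it remains to present $F\times F$ finitely when $F=F(x_1,\dots,x_n)$.

In (i), take two copies $x_i,x_j'$ of the generators and require $x_i$ to commute with $x_j'$. For inverse monoids we include the inverses of the generators in both lists, and for crossed modules their images under $\sigma_0,\sigma_1$. In (ii), require instead that $|x_i|\wedge|x'_j|=1$. The two lists then generate orthogonal convex $\ell$-subgroups, whose join is their direct product~\cite{glass:book}. In both cases $(u,v)\mapsto u(x)v(x')$ is an isomorphism from $F\times F$ to the presented algebra.

In (iii), adjoin to $F$ elements $e,e'$ that commute with the $x_i$ and satisfy $e+e'=1$ and $ee'=e'e=0$. In (iv), require also that $e,e'$ be fixed by the involution or the automorphisms, or killed by the derivations. Then $e,e'$ are central idempotents, and $(u,v)\mapsto eu+e'v$ is the required isomorphism.
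\end{proof}

The theorems of~\cite{murskii,belyaev:rings,belyaev:inverse} for semigroups, rings without unit and inverse semigroups follow by adjoining a unit. Racks and quandles have no closed terms, so Theorem~\ref{thm:main} does not apply to them. However, their presentations are essentially systems of symmetries already.

\begin{theorem}\label{thm:quandles}
Every finitely generated recursively presented rack has a stable embedding into a finitely presented rack. Every recursively presented quandle has a stable embedding into a finitely presented quandle, and one finitely presented quandle contains them all.
\end{theorem}

\begin{proof}
Work in either variety, and let $A$ be recursively presented on $x_1,\dots,x_n$. Let the free group $\Phi$ on $t_1,\dots,t_n$ act on $P=F(x_1,\dots,x_n)$ by $t_iy=x_i\triangleright y$. The automorphism $(wx_i)\triangleright-$ is $wt_iw^{-1}$, so every term can be rewritten effectively as $wx_j$ with $w\in\Phi$. Let $\Sigma$ consist of the equations $t_i\cdot x_j=x_i\triangleright x_j$, together with $w\cdot x_i=w'\cdot x_j$ for each rewritten relation $wx_i=w'x_j$ of $A$.

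In a model $(E,\pi)$, the first equations make $\pi$ equivariant, and the others then make it factor through $A$. Conversely, a morphism $A\to D$ with $x_i\mapsto a_i$ makes $D$ a model, with $t_i$ acting as $a_i\triangleright-$. Theorem~\ref{thm:symmetries} now gives the stable embedding.

For a quandle $A$ presented on $x_0,x_1,\dots$, repeat the proof of Theorem~\ref{thm:countable} with $Q=R+R+F(q)$ and $X_n=b^nab^{-n}q$. Given $A\to D$ with $x_n\mapsto a_n$, the elements $a_0$ and $a_n$ are interchangeable, since constant maps of quandles are morphisms. So $D$ lies in a $\Phi_2$-algebra with $b^nab^{-n}a_0=a_n$. We make $a,b$ inner and send $q$ to $a_0$. This reduces the claim to the finitely generated case. Constant maps also show that a nonempty quandle is a retract of any coproduct in which it is a summand, which gives the last assertion as in Theorem~\ref{thm:main}.
\end{proof}

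\section{Obstructions to embeddings}

Some supply of inner automorphisms is needed in Theorem~\ref{thm:main}. Abelian groups have division and finitely presented squares, yet $\mathbb Q$ lies in no finitely generated abelian group. We now show that inner automorphisms alone are not sufficient.

\begin{theorem}\label{thm:obstructions}
\begin{enumerate}[label=(\roman*)]
\item Some recursively presented rack embeds into no finitely generated rack. Thus division cannot be omitted from Theorem~\ref{thm:countable}.
\item There is a variety with division and enough inner automorphisms in which some finitely generated recursively presented algebra embeds into no finitely presented algebra. Thus the equivalent conditions of Theorem~\ref{thm:main} are not automatic.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a computable permutation $\sigma$ of $\mathbb Z$ with cycles of every finite length.

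(i) The operation $x\triangleright y=\sigma(y)$ makes $\mathbb Z$ a recursively presented rack in which the map $x\mapsto x\triangleright x$ has cycles of every finite length. In a finitely generated rack, every element is the image of a generator under an automorphism, so only finitely many lengths occur.

(ii) Let $\VV$ consist of the groups with an idempotent group endomorphism $\varepsilon$ and a unary operation $u$ satisfying
\[u\bigl(\varepsilon(y)\,x\,\varepsilon(y)^{-1}\bigr)=\varepsilon(y)\,u(x)\,\varepsilon(y)^{-1}.\]
It has division by Example~\ref{ex:division}. Conjugation by $t$ is an element of $\ZZ(R)$ for $R=\langle t\mid\varepsilon(t)=t\rangle$. If a free group $\Phi$ acts on $B$, then $B\rtimes\Phi$ becomes an extension of $B$ in $\VV$ on setting $\varepsilon(xg)=\varepsilon(x)g$, and $u(xg)=1$ for $g\ne1$. So $\VV$ has enough inner automorphisms.

We claim that in a finitely presented algebra $U$, the map $u$ has only finitely many cycle lengths. After adding generators, we may assume that each defining relation either avoids $u$ or has the form $u(a_i)=a_j$ for generators $a_i,a_j$. Let $O$ be the set of conjugates of the generators by elements of $\varepsilon(U)$. Make the group $U\times\mathbb Z$ an algebra of $\VV$ by $\varepsilon(x,n)=(\varepsilon x,0)$ and
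\[u(x,n)=\begin{cases}(ux,0)&\text{if $n=0$ and $x\in O$,}\\(ux,|n|+1)&\text{otherwise.}\end{cases}\]
The elements $(a_i,0)$ satisfy the defining relations of $U$, so the projection to $U$ has a section $s$ in $\VV$. If $x$ is periodic under $u$, then so is $s(x)$, and this forces $x\in O$. Hence $x$ is the image of a generator under an automorphism, which proves the claim.

The group $\mathbb Z$ with trivial $\varepsilon$ and $u=\sigma$ is therefore a recursively presented algebra lying in no finitely presented one. By Theorem~\ref{thm:countable}, it lies in a finitely generated recursively presented algebra.
\end{proof}

We do not know whether division can be omitted from Theorem~\ref{thm:main}. Nor do we know whether the statement displayed in the introduction remains true when automorphisms can be made inner only one at a time.

\begin{thebibliography}{99}

\bibitem{belk} J. Belk and R. W. McGrail, The word problem for finitely presented quandles is undecidable, in \emph{Logic, Language, Information, and Computation}, Lecture Notes in Comput. Sci. 9160, Springer, 2015, 1--13.

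\bibitem{belyaev:rings} V. Ya. Belyaev, Subrings of finitely presented associative rings, \emph{Algebra i Logika} 17 (1978), 627--638.

\bibitem{belyaev:inverse} V. Ya. Belyaev, Imbeddability of recursively defined inverse semigroups in finitely presented semigroups, \emph{Siberian Math. J.} 25 (1984).

\bibitem{bergman} G. M. Bergman, An inner automorphism is only an inner automorphism, but an inner endomorphism can be something strange, \emph{Publ. Mat.} 56 (2012), 91--126.

\bibitem{bridson} M. R. Bridson, Controlled embeddings into groups that have no non-trivial finite quotients, \emph{Geom. Topol. Monogr.} 1 (1998), 99--116.

\bibitem{fhs} J. Funk, P. Hofstra and B. Steinberg, Isotropy and crossed toposes, \emph{Theory Appl. Categ.} 26 (2012), 660--709.

\bibitem{glass:book} A. M. W. Glass, \emph{Partially Ordered Groups}, World Scientific, 1999.

\bibitem{glass:higman} A. M. W. Glass, Sublattice subgroups of finitely presented lattice-ordered groups, \emph{J. Algebra} 301 (2006), 509--530.

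\bibitem{hw} F. Haglund and D. T. Wise, Special cube complexes, \emph{Geom. Funct. Anal.} 17 (2008), 1551--1620.

\bibitem{higman} G. Higman, Subgroups of finitely presented groups, \emph{Proc. Roy. Soc. London Ser. A} 262 (1961), 455--475.

\bibitem{hnn} G. Higman, B. H. Neumann and H. Neumann, Embedding theorems for groups, \emph{J. London Math. Soc.} 24 (1949), 247--254.

\bibitem{hk} P. Hofstra and M. Karvonen, Inner automorphisms as $2$-cells, arXiv:2406.13647, 2024.

\bibitem{hps} P. Hofstra, J. Parker and P. J. Scott, Isotropy of algebraic theories, \emph{Electron. Notes Theor. Comput. Sci.} 341 (2018), 201--217.

\bibitem{howie} J. M. Howie, \emph{Fundamentals of Semigroup Theory}, Oxford University Press, 1995.

\bibitem{ks} O. G. Kharlampovich and M. V. Sapir, Algorithmic problems in varieties, \emph{Internat. J. Algebra Comput.} 5 (1995), 379--602.

\bibitem{murskii} V. L. Murskii, Isomorphic imbeddability of a semigroup with an enumerable set of defining relations into a finitely presented semigroup, \emph{Math. Notes} 1 (1967), 145--149.

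\bibitem{olshanskii} A. Yu. Olshanskii, Subgroups of groups finitely presented in Burnside varieties, arXiv:1909.10113, 2019.

\bibitem{rips} E. Rips, Subgroups of small cancellation groups, \emph{Bull. London Math. Soc.} 14 (1982), 45--47.

\bibitem{szymik} M. Szymik, Thompson's quandle, arXiv:2407.06058, 2024.

\bibitem{wagner} F. Wagner, Malnormal subgroups of finitely presented groups, arXiv:2404.00841, 2024.

\end{thebibliography}

\end{document}
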